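\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\def\Z{\mathbb{Z}}
\def\ep{\varepsilon}
\def\ACC{\mathbf{ACC}^0}
\def\AC{\mathbf{AC}^0}
\def\CC{\mathbf{CC}^0}
\def\MOD{\mathrm{MOD}}

\title[Branching programs and annular monoids]{Branching programs on a cylinder\\ and divisors of annular monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that deterministic branching programs of constant width and polynomial length which can be drawn on a cylinder without crossings compute exactly the functions in $\ACC$. The same follows for deterministic planar programs; the known characterization uses nondeterminism. Width and depth correspond linearly: a circuit of depth $d$ and modulus $m$ is simulated in width $m(d+1)$, and a cylindrical program of width $w$ is simulated in depth $O(w)$. On the algebraic side, a finite semigroup is shown to divide an annular monoid $\mathfrak{A}_n$ if and only if all its subgroups are cyclic. The pseudovariety generated by the annular monoids nevertheless omits some monoids all of whose subgroups are abelian.
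\end{abstract}

\maketitle

\section{Introduction and Background}
By Barrington's theorem \cite{barrington}, branching programs of constant width and polynomial length compute exactly the functions in $\mathbf{NC}^1$. The proof permutes five states in all possible ways, so the arcs of the programs cross. It is a long-standing question how much power remains if crossings are forbidden. For programs drawn in a strip, Barrington, Lu, Miltersen and Skyum \cite{blms} showed that one obtains $\AC$, with width corresponding to circuit depth. On a cylinder a program can also count modulo $m$, and the natural candidate is the class $\ACC$.

Hansen, Miltersen and Vinay \cite{hmv} placed the power of \emph{nondeterministic} cylindrical programs between $\Pi_2\circ\mathbf{MOD}\circ\AC$ and $\ACC$. Hansen characterized $\ACC$ by planar circuits of constant width \cite{hansen06}. He then showed that nondeterministic planar programs simulate $\Pi_2\circ\CC\circ\AC$, and hence all of $\ACC$ in quasipolynomial size \cite{hansen08}. Polynomial size was reached by Hansen and Kouck\'y \cite{hk}, who derandomized a probabilistic construction to prove $\ACC=\mathrm{AND}\circ\mathrm{OR}\circ\CC$. The recent paper \cite{topology}, which treats circuits of polylogarithmic genus, quotes the result in this nondeterministic form. These results leave open the case of \emph{deterministic} programs, which is the model of Barrington's theorem, and to the author's knowledge it has not been settled since. We shall show that determinism costs nothing. The simulation is direct, and each level of the circuit costs only $m$ additional states, where $m$ is the modulus. Since the converse simulation is linear as well, we also obtain a cylindrical counterpart of the correspondence between width and depth in \cite{blms}.

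The idea is taken from Auinger's computation \cite{auinger} of the Krohn--Rhodes complexity of the annular monoid $\mathfrak{A}_n$. There a twist of the through strings of a singular diagram is written as a product of idempotents which pass a gap once around the annulus. These idempotents are conjugate under rotation. In this way the rotations of one level produce those of the next, and each further unit of complexity costs just two points. We let the conjugating rotation depend on the input. Then either all the idempotents act or none does, and the output of a gate is again a rotation, on a slightly smaller circle. Carrying a conditional group element through the induction is Barrington's device, and nested modular counters in planar programs already occur in \cite{hansen08}.

There is a parallel algebraic question. Auinger \cite{aubrauer} proved that the Brauer monoids generate the pseudovariety of all finite monoids, and the planar Jones monoids that of all aperiodic ones. A version of the latter result for two-way automata is due to Nguy\~{\^e}n, No\^us and Pradic \cite{nnp}. For the annular monoids, which lie in between, \cite{auinger} shows that their divisors have unbounded complexity. We determine these divisors, making essential use of the even diagrams of \cite{auinger}.

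Section \ref{prelim} contains the definitions and the facts to be quoted. Branching programs are treated in Section \ref{programs}; the main results are Theorems \ref{depthtowidth} and \ref{widthtodepth} and Corollary \ref{acc}. In Section \ref{annular} we prove that the divisors of annular monoids are the semigroups with cyclic subgroups (Theorem \ref{divisors}). We then show that direct products do not lead to all monoids with abelian subgroups (Theorem \ref{notAb}).

All circuit classes are non-uniform. Apart from free monoids, all semigroups are finite, and maps and diagrams are composed from left to right. For unexplained notions from semigroup theory see \cite{qtheory}.

\section{Preliminaries}\label{prelim}
\subsection{Cylindrical branching programs}
Let $\Z_a=\{0,\dots,a-1\}$, with addition modulo $a$. A map $\alpha:\Z_a\to\Z_b$ is \emph{orientation-preserving} if it is induced by a non-decreasing map $\tilde\alpha:\Z\to\Z$ such that $(x+a)\tilde\alpha=x\tilde\alpha+b$ for all $x$. Such maps are closed under composition, and they include all non-decreasing maps $\Z_a\to\Z_b$. If $\alpha$ maps $\{x_0<\dots<x_{k-1}\}$ onto $\{y_0<\dots<y_{k-1}\}$, then there is an $r\in\Z_k$, the \emph{shift}, such that $x_i\alpha=y_{i+r}$ for all $i\in\Z_k$. The \emph{rank} $\rk\alpha$ is the size of the image.

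Two further examples on $\Z_a$, for $a\ge2$, are the rotation $\zeta=\zeta_a:x\mapsto x+1$ and the idempotent $\ep_c$ which sends $c$ to $c+1$ and fixes all other points. They satisfy
\begin{equation}\label{conj}
\zeta^{s}\ep_0\zeta^{-s}=\ep_{-s}\qquad(s\in\Z).
\end{equation}

A \emph{deterministic branching program} of length $\ell$ has layers of nodes $V_0,\dots,V_\ell$, a start node in $V_0$ and a set of accepting nodes in $V_\ell$. Each node outside $V_\ell$ is labelled by a variable and has two arcs, marked $0$ and $1$, into the next layer. An input is accepted if the path it selects ends in an accepting node. The \emph{width} is the largest size of a layer.

The program is \emph{cylindrical} if the layers can be placed on successive parallel circles of a cylinder, and the arcs drawn between neighbouring circles, so that distinct arcs meet only in endpoints. This condition concerns all arcs at once, whatever their marks; in particular, the program is a planar graph. Number each layer in cyclic order. Lifting the drawing to the universal cover shows that the arcs selected by an input form an orientation-preserving map from each layer to the next.

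An \emph{expression} is a composable product of fixed orientation-preserving maps and of \emph{queries} $\zeta_a^{x_i}$ and $\zeta_a^{-x_i}$, where $x_i$ is an input variable. Its \emph{width} is the largest $a$ for which $\Z_a$ occurs, and its \emph{cost} is the number of queries. Every factor can be drawn without crossings. For a fixed map $\alpha$, join $x$ to $x\tilde\alpha$ in the cover by a segment, and double it. For a query, the arcs $x\to x$ and $x\to x\pm1$ form a zigzag around the cylinder. Multiplying out adjacent fixed maps, we therefore obtain:
\begin{lemma}\label{drawing}
An expression of width $w$ and cost $\ell$ is evaluated by the layers of a deterministic cylindrical program of width at most $w$ and length at most $2\ell+1$.
\end{lemma}
For a Boolean function $f$ we write $\alpha^f$ for the map, depending on the input, which is $\alpha$ if $f=1$ and the identity if $f=0$. Conjugation by the reflections $x\mapsto-x$ sends orientation-preserving maps to orientation-preserving maps and inverts all rotations. Applying it to every factor gives:
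\begin{lemma}\label{mirror}
If $\zeta_n^f$ has an expression of width $w$ and cost $\ell$, then so have $\zeta_n^{-f}$ and $\zeta_n^{1-f}=\zeta_n\zeta_n^{-f}$.
\end{lemma}

A \emph{circuit of modulus} $m\ge2$ is built from variables and constants by $\mathrm{AND}$, $\mathrm{OR}$ and $\MOD_m$ gates of unbounded fan-in, and by negations, which do not count towards the depth. A $\MOD_m$ gate outputs $1$ if and only if the sum of its inputs is divisible by $m$. The \emph{size} is the number of wires. The class $\ACC$ consists of the families of functions having circuits of fixed modulus, constant depth and polynomial size. A circuit of size $S$ and depth $d$ unfolds to a formula of depth $d$ with at most $S^d$ leaves.

\subsection{Annular diagrams}
Put $[n]=\{1,\dots,n\}$. A \emph{diagram from $r$ to $n$} is a partition of $[r]\cup[n]'$ into pairs, called \emph{strings}. These are \emph{through strings} $\{i,j'\}$, \emph{inner strings} $\{i,j\}$ and \emph{outer strings} $\{i',j'\}$. The \emph{rank} is the number of through strings. Diagrams are multiplied by concatenation, closed loops being discarded.

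A diagram is \emph{annular} if it can be drawn without crossings on a cylinder, with $[r]$ on the left and $[n]'$ on the right boundary circle. It is \emph{planar} if this can be done in a rectangle. The annular diagrams from $n$ to $n$ form the \emph{annular monoid} $\mathfrak{A}_n$ \cite{jones}. An element of a subgroup of $\mathfrak{A}_n$ is determined by the cyclic shift which its through strings induce, so all subgroups of $\mathfrak{A}_n$ are cyclic.

Let $r$ and $n$ be even. Following \cite{auinger}, we call an annular diagram from $r$ to $n$ \emph{even} if each through string joins points of equal parity. An inner or outer string cuts off an even number of points, and so always joins points of opposite parity. Consequently, even diagrams are closed under products. Similarly, if all through strings of $\beta$ change parity and $\alpha$ is even, then all through strings of $\alpha\beta$ change parity. Planar diagrams are even. We write $\mathfrak{EA}(r,n)$ for the set of even diagrams from $r$ to $n$, and $\mathfrak{EA}_n=\mathfrak{EA}(n,n)$.

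For planar diagrams, $\alpha\otimes\beta$ is obtained by placing $\alpha$ above $\beta$, and $\alpha^*$ by interchanging left and right. Let $1_s$ be the identity on $s$ points. Let $\cup_s$ be the diagram from $0$ to $2s$ with strings $\{p',(2s+1-p)'\}$, and put $\cap_s=\cup_s^*$. Then
\begin{equation}\label{zigzag}
(1_s\otimes\cup_s)(\cap_s\otimes1_s)=1_s=(\cup_s\otimes1_s)(1_s\otimes\cap_s).
\end{equation}

Let $K$ be even. The \emph{cable} $\alpha^{(K)}$ of an annular diagram $\alpha$ arises by replacing each point $i$ with a \emph{bundle} of points $(i,p):=(i-1)K+p$, $p\in[K]$, and each string with $K$ parallel strings. Along a through string the index $p$ is preserved. Along an inner or outer string it changes to $K+1-p$. Thus $\alpha^{(K)}$ is even. A string of a product is a through string precisely if it turns back an even number of times, whence $(\alpha\beta)^{(K)}=\alpha^{(K)}\beta^{(K)}$.

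\subsection{Local divisors}
Let $x$ be a non-invertible element of a monoid $M$. The \emph{local divisor} $M_x$ is the set $xM\cap Mx$ with the product $ux\circ xv=uxv$ and identity $x$; see \cite{localdivisor}. It is the image of the submonoid $\{v\mid xv\in Mx\}$ under the morphism $v\mapsto xv$, and it does not contain $1$. Hence $M_x$ divides $M$ and $|M_x|<|M|$. Every subgroup of a divisor of $M$ is a quotient of a subgroup of $M$, so having only cyclic subgroups is inherited by divisors.

\section{Deterministic cylindrical programs}\label{programs}
\subsection{From depth to width}
We shall produce an expression for $\zeta_n^g$ for each gate $g$ of a formula. The first lemma is the one-way form of the factorization of the twist in \cite[Section 4.1]{auinger}.
\begin{lemma}\label{twist}
Let $n\ge2$. If the map $\ep_0^g$ on $\Z_{n+1}$ has an expression of width $w$ and cost $\ell$, then $\zeta_n^g$ has one of width $w$ and cost $n\ell$.
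\end{lemma}
\begin{proof}
Let $\iota:\Z_n\to\Z_{n+1}$ be the inclusion. Let $\pi:\Z_{n+1}\to\Z_n$ send $n$ to $0$ and fix the other points. Both maps are orientation-preserving, and $\iota\pi$ is the identity. In the product $\ep_{n-1}\ep_{n-2}\cdots\ep_0$, a point $c<n$ is moved exactly once, namely by $\ep_c$. Hence
$$\zeta_n^g=\iota\,\ep_{n-1}^g\ep_{n-2}^g\cdots\ep_0^g\,\pi$$
for both values of $g$. By (\ref{conj}), each $\ep_c^g$ is conjugate to $\ep_0^g$ under a fixed rotation.
\end{proof}

Next we recover a conditional idempotent from conditional rotations. By (\ref{conj}), a rotation which depends on the input moves $\ep_0$ to a position which depends on the input. We make it harmless in the unwanted positions by leaving these unoccupied.
\begin{lemma}\label{gate}
Let $m\ge2$, let $n$ be a positive multiple of $m$, and put $k=n+m$. Let $g$ be $\mathrm{OR}(f_1,\dots,f_t)$ or $\MOD_m(f_1,\dots,f_t)$. Suppose that each $\zeta_k^{f_i}$ has an expression of width at most $w$ and cost $\ell_i$. Then the map $\ep_0^g$ on $\Z_{n+1}$ has an expression of width at most $w$ and cost at most $k(\ell_1+\dots+\ell_t)$.
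\end{lemma}
\begin{proof}
Let $X\subseteq\Z_k$ be a set of $n+1$ points containing $0$ and $1$. Let $\iota:\Z_{n+1}\to\Z_k$ be its increasing enumeration, and choose a non-decreasing map $\pi:\Z_k\to\Z_{n+1}$ such that $\iota\pi$ is the identity. Then
\begin{equation}\label{holes}
\iota\ep_0\pi=\ep_0\qquad\text{and}\qquad\iota\ep_c\pi=1\ \text{ for all }c\notin X.
\end{equation}

For an $\mathrm{OR}$ gate take $X=\{0,\dots,n\}$. Since $m\ge 2$, the point $-1=k-1$ is not in $X$. By (\ref{conj}) and (\ref{holes}),
$$\iota\,\zeta_k^{1-f_i}\,\ep_0\,\zeta_k^{f_i-1}\,\pi=\iota\,\ep_{f_i-1}\,\pi=\ep_0^{f_i}.$$
As $\ep_0$ is idempotent, $\ep_0^g=\ep_0^{f_1}\cdots\ep_0^{f_t}$. By Lemma \ref{mirror} the cost is $2\sum\ell_i$.

For a $\MOD_m$ gate put $q=k/m\ge2$ and
$$X=\Z_k\setminus\{q,2q,\dots,(m-1)q\}.$$
This set has $n+1$ elements and contains $0$ and $1$. Let $s=f_1+\dots+f_t$. The point $-qs$ of $\Z_k$ is $0$ if $m$ divides $s$, and lies outside $X$ otherwise. Therefore
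$$\iota\,\zeta_k^{qs}\,\ep_0\,\zeta_k^{-qs}\,\pi=\iota\,\ep_{-qs}\,\pi=\ep_0^g.$$
Here $\zeta_k^{\pm qs}=\prod_i(\zeta_k^{\pm f_i})^q$. By Lemma \ref{mirror} the cost is $2q\sum\ell_i$, and $2q\le k$.
\end{proof}

\begin{proposition}\label{rotation}
Let $g$ be computed by a formula of modulus $m$ and depth at most $d$ with $L$ leaves, and let $n$ be a positive multiple of $m$. Put $w=n+md$. Then $\zeta_n^g$ has an expression of width at most $w$ and cost at most $w^{2d}L$.
\end{proposition}
\begin{proof}
We use induction on $d$. The claim is clear for variables and constants. Negation changes neither width nor cost, by Lemma \ref{mirror}. By De Morgan's law we may thus assume that $g$ is an $\mathrm{OR}$ or a $\MOD_m$ of formulas $f_i$ of depth at most $d-1$, with $L_i$ leaves. Put $k=n+m$. By induction, $\zeta_k^{f_i}$ has an expression of width at most $k+m(d-1)=w$ and cost at most $w^{2d-2}L_i$. Lemmas \ref{gate} and \ref{twist} give an expression for $\zeta_n^g$ of width at most $w$ and cost at most $nk\,w^{2d-2}\sum L_i\le w^{2d}L$.
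\end{proof}
Now take $n=m$, apply Lemma \ref{drawing}, start in the node $0$ and accept in the node $1$. This proves:
\begin{theorem}\label{depthtowidth}
A formula of modulus $m$ and depth $d$ with $L$ leaves is simulated by a deterministic cylindrical branching program of width at most $w=m(d+1)$ and length at most $2w^{2d}L+1$.
\end{theorem}
For fixed $m$ and $d$ the length is linear in the size of the formula. Moreover, the program is oblivious: all nodes of a layer read the same variable.

\subsection{From width to depth}
It is known that cylindrical programs of constant width and polynomial length compute only functions in $\ACC$ \cite{hmv}. For deterministic programs, a descent along the ranks of the usual kind (compare \cite{bt}) gives linear depth.
\begin{theorem}\label{widthtodepth}
There is an absolute constant $C$ with the following property. For each $w\ge2$, every deterministic cylindrical program of width at most $w$ and length $\ell$ is simulated by a circuit of modulus $w!$ and depth at most $Cw$, whose size is polynomial in $\ell$ for fixed $w$.
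\end{theorem}
\begin{proof}
Embed each layer in $\Z_w$ as an initial segment, and let the added points behave like the last node of the layer. An input then determines orientation-preserving maps $\alpha_1,\dots,\alpha_\ell$ of $\Z_w$, each depending on at most $w$ variables. For $s<t$ put $\mu(s,t)=\alpha_{s+1}\cdots\alpha_t$. We represent maps, sets and residues by one bit for each possible value. Any function of a bounded number of such data is then computed in depth two.

We proceed in stages $k=w,w-1,\dots,1$. Stage $k$ computes the bits ``$\mu(s,t)=\alpha$'' for all $s<t$ and all $\alpha$ of rank $k$. The earlier stages tell us whether $\rk\mu(s,t)\le k$. Together with one multiplication, they also supply $\mu(s,t)$ whenever $t=s+1$ or one of $\mu(s+1,t)$ and $\mu(s,t-1)$ has rank greater than $k$.

Let $I_t$ be the image of $\mu(s,t)$ for the largest $s<t$ with $\rk\mu(s,t)\le k$, and let $I_t=\varnothing$ if there is no such $s$. By the preceding remark, $I_t$ can be computed. If any product $\mu(s,t)$ has rank $k$, then its image is contained in $I_t$ and therefore equals $I_t$. Call $t$ \emph{regular} if $|I_{t-1}|=|I_t|=k$ and $I_{t-1}\alpha_t=I_t$. In that case let $r_t\in\Z_k$ be the shift of $\alpha_t$ on $I_{t-1}$, and otherwise let $r_t=0$.

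Given $s<t$, let $u$ be the least index with $s<u\le t$ and $\rk\mu(s,u)\le k$; the map $\mu(s,u)$ is available. We claim that $\mu(s,t)$ has rank $k$ if and only if $u$ exists, $\mu(s,u)$ has rank $k$, and all $v$ with $u<v\le t$ are regular. Indeed, if $\mu(s,t)$ has rank $k$, then $\mu(s,v)$ has rank $k$, and hence image $I_v$, for all $u\le v\le t$. This gives regularity. Conversely, if $\mu(s,u)$ has rank $k$, then its image is $I_u$, and regularity implies that $\mu(s,t)$ has image $I_t$, of size $k$.

In this situation $\mu(s,t)$ is determined by $\mu(s,u)$, the set $I_t$ and the residue of $r_{u+1}+\dots+r_t$ modulo $k$. For all pairs $u,t$ these residues are computed in parallel by $\MOD_k$ gates, with the $r_v$ written in unary and constants added. The index $u$ is selected by an $\mathrm{OR}$ over all candidates. Thus a stage has polynomial size, and its depth is bounded independently of $w$. A $\MOD_k$ gate becomes a $\MOD_{w!}$ gate when each input is repeated $w!/k$ times. After the last stage $\mu(0,\ell)$ is known, and it decides acceptance.
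\end{proof}

Every deterministic cylindrical program is a planar program, and can be regarded as a nondeterministic one. Nondeterministic planar programs of constant width and polynomial size compute only functions in $\ACC$ \cite{hansen06,hk}. Combining this with the two theorems, we arrive at the main result of the section.
\begin{corollary}\label{acc}
Deterministic cylindrical branching programs of constant width and polynomial length compute exactly the functions in $\ACC$. The same holds for deterministic planar programs.
\end{corollary}
Theorem \ref{widthtodepth} also shows what an improvement of the width in Theorem \ref{depthtowidth} would entail. A simulation of polynomial length and width $o(d)$ would reduce all polynomial-size circuits of modulus $m$ and depth $d$ to depth $o(d)$, at the price of a larger modulus.

\section{The annular monoid $\mathfrak{A}_n$}\label{annular}
\subsection{A switch}
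A branching program may read its input many times, whereas a morphism reads it once. In an annular monoid this is made up for by strings which turn back. The next lemma plays the role of Lemmas \ref{twist} and \ref{gate}: it converts the position at which a string arrives into a prescribed diagram on $r$ strings.

Running one machine along the cables of another is familiar from the composition of reversible transducers \cite{reversible}, which was carried out in the plane in \cite{nnp}. Using unoccupied exits as reflectors is a form of Sipser's backward search \cite{sipser}. On the cylinder it is the parity of even diagrams which guarantees that no two exits are joined to each other.
\begin{lemma}\label{switch}
Let $r$ and $n$ be positive and even. For each odd $j\in[n]$, let $\theta_j\in\mathfrak{EA}_r$ have positive rank. Then there are an even $K\ge r$ and diagrams $\omega\in\mathfrak{EA}(r,2K)$ and $\kappa\in\mathfrak{EA}(nK,r)$ such that, whenever $\delta\in\mathfrak{EA}(2,n)$ contains the string $\{1,j'\}$:
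\begin{enumerate}
\item $\omega\,\delta^{(K)}$ contains the string $\{i,(j,i)'\}$ for every $i\in[r]$;
\item $\omega\,\delta^{(K)}\kappa=\theta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\ge0$ let $\tau_t$ be the annular diagram from $r+2t$ to $r$ with through strings $\{t+i,i'\}$, $i\in[r]$, and inner strings $\{p,r+2t+1-p\}$, $p\in[t]$. The inner strings run round the back of the cylinder.

Cut a drawing of $\theta_j$ along a line which joins the gap between $r$ and $1$ to the gap between $r'$ and $1'$ and crosses the strings transversally, say $t$ times. Move the $2t$ new ends to the right-hand side of the resulting rectangle. This gives $\theta_j=\eta_j\tau_t$ with $\eta_j$ planar. As $\theta_j$ is even and has a through string, $t$ is even. Adding a small closed loop across the cut increases $t$ by $2$, so we may use the same $t$ for all $j$.

Put $N=r+2t$, $s=N/2$ and $K=r+2N$, and define the planar diagrams
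\begin{align*}
\alpha&=1_r\otimes\cup_N&&\text{from $r$ to $K$},\\
\nu&=\cup_{(r+N)/2}\otimes\cup_s&&\text{from $0$ to $K$},\\
\xi_j&=\bigl((\eta_j\otimes1_N)\cap_N\bigr)\otimes1_N&&\text{from $K$ to $N$}.
\end{align*}
Then
\begin{equation}\label{local}
\alpha\xi_j=\eta_j\qquad\text{and}\qquad\nu\xi_j=\cup_s.
\end{equation}
The first equality follows from (\ref{zigzag}). In the second, the first $r+N$ points take part only in closed loops.

Let $\nu^\dagger$ be the diagram from $K$ to $0$ obtained by turning $\nu$ through a half turn. It has a string $\{K+1-p,K+1-q\}$ for each string $\{p',q'\}$ of $\nu$. Let
$$\beta=1_s\otimes\cap_s\otimes\dots\otimes\cap_s\otimes1_s,$$
with $\frac n2-1$ factors $\cap_s$, and set
$$\omega=\alpha\otimes\cup_{K/2},\qquad
\kappa=(\xi_1\otimes\nu^\dagger\otimes\xi_3\otimes\nu^\dagger\otimes\dots\otimes\xi_{n-1}\otimes\nu^\dagger)\,\beta\,\tau_t.$$
Both diagrams are even, and (1) is immediate.

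To prove (2), note that the second through string of $\delta$ joins $2$ to an even point. All remaining strings of $\delta$ are outer strings joining an odd point to an even one. Close all even-numbered bundles on the right of $\omega\delta^{(K)}$ by $\nu^\dagger$. The cable starting at $2$ then consists of closed loops, and the bundle $j$ receives $\alpha$. Any other odd-numbered bundle is joined, with reversal of the index, to a copy of $\nu^\dagger$, and so receives $\nu$. The result is
$$\nu\otimes\dots\otimes\nu\otimes\alpha\otimes\nu\otimes\dots\otimes\nu,$$
with $\alpha$ in the place belonging to $j$. By (\ref{local}), the diagrams $\xi_1,\xi_3,\dots$ turn this into $\cup_s\otimes\dots\otimes\eta_j\otimes\dots\otimes\cup_s$. By (\ref{zigzag}), multiplication by $\beta$ gives $\eta_j$. Finally, $\eta_j\tau_t=\theta_j$.
\end{proof}

\subsection{Divisors}
Let $\Sigma$ be a finite alphabet and $\varphi:\Sigma^*\to M$ a morphism. A \emph{reader} for $\varphi$ consists of a morphism $h:\Sigma^*\to\mathfrak{EA}_n$ and a diagram $\lambda\in\mathfrak{EA}(2,n)$ with the following property: for every word $u$, the diagram $\lambda h(u)$ has a through string $\{1,\ex(u)'\}$, and the \emph{exit} $\ex(u)$ determines $\varphi(u)$.

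For $i\ge1$ let $\sigma_i$ denote the planar diagram with through strings $\{1,(2i-1)'\}$ and $\{2,(2i)'\}$ and outer strings $\{(2l-1)',(2l)'\}$ for $l\ne i$. Its number of right-hand points will be clear from the context. Note that $\sigma_1\sigma_1^*=1_2$.
\begin{proposition}\label{reader}
If all subgroups of $M$ are cyclic, then every morphism $\varphi:\Sigma^*\to M$ has a reader.
\end{proposition}
\begin{proof}
We use the local divisor induction \cite{localdivisor} on $(|M|,|\Sigma|)$, ordered lexicographically. If all letters are mapped to units, then $\varphi(\Sigma^*)$ is a cyclic group, say of order $q$. Identify it with the group of rotations of $2q$ points by an even number of steps, and take $\lambda=\sigma_1$.

Otherwise choose $c\in\Sigma$ such that $x=\varphi(c)$ is not a unit, and put $B=\Sigma\setminus\{c\}$. Regard $M$ as an alphabet, and let $\psi:M^*\to M_x$ be the morphism given by $t\mapsto xtx$. Write a word as $u=u_0cu_1c\cdots cu_k$ with $u_i\in B^*$, and put $t_i=\varphi(u_i)$. Then
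\begin{equation}\label{blocks}
\varphi(u)=t_0\,\psi(t_1\cdots t_{k-1})\,t_k\qquad\text{if }k\ge1,
\end{equation}
where the argument of $\psi$ is a word over $M$. By induction there are a reader $(\lambda_B,h_B)$ for the restriction of $\varphi$ to $B^*$, with exit $\ex_B$, and a reader $(\lambda_\psi,h_\psi)$ for $\psi$, with exit $\ex_\psi$.

We first arrange that the initial block can be told from the others. For $v\in B^*$ put
$$h(v)=h_B(v)^{(4)},\qquad\lambda_1=\sigma_1\lambda_B^{(4)},\qquad\lambda_2=\sigma_2\lambda_B^{(4)}.$$
In $\lambda_eh(v)$, for $e=1,2$, the string at $1$ is a through string ending at the odd point $j=(\ex_B(v),2e-1)$. Thus $j$ determines both $e$ and $t=\varphi(v)$.

Identify the set $M$ with $[q]$, where now $q=|M|$. Let $r$ be the number of points on either side of the cables $h_\psi(t)^{(2q)}$. Define $\theta_j\in\mathfrak{EA}_r$ by
$$\theta_j=\begin{cases}
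\sigma_1^*\,\sigma_t\,\lambda_\psi^{(2q)}&\text{if $j$ belongs to $e=1$ and $t$},\\
h_\psi(t)^{(2q)}&\text{if $j$ belongs to $e=2$ and $t$},
\end{cases}$$
and let $\theta_j=1_r$ for all other odd $j$. These diagrams have positive rank, because $\lambda_\psi$ and $\lambda_\psi h_\psi(t)$ have a through string at $1$. Take $K$, $\omega$ and $\kappa$ from Lemma \ref{switch}, and put
$$\Lambda=\sigma_1\,\omega\,\lambda_1^{(K)},\qquad H(b)=h(b)^{(K)}\ \ (b\in B),\qquad H(c)=\kappa\,\omega\,\lambda_2^{(K)}.$$
We claim that $(\Lambda,H)$ is a reader for $\varphi$.

For $u$ as above, let $\delta_0=\lambda_1h(u_0)$ and $\delta_i=\lambda_2h(u_i)$ for $i\ge1$. Let $\{1,j_i'\}$ be the string of $\delta_i$ at $1$. By Lemma \ref{switch}(2),
$$\Lambda H(u)=\sigma_1\,\theta_{j_0}\cdots\theta_{j_{k-1}}\cdot\omega\,\delta_k^{(K)}.$$
If $k=0$, then by Lemma \ref{switch}(1) the string at $1$ ends at $(j_0,1)'$. If $k\ge1$, then
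$$\sigma_1\,\theta_{j_0}\cdots\theta_{j_{k-1}}=\sigma_{t_0}\bigl(\lambda_\psi h_\psi(t_1\cdots t_{k-1})\bigr)^{(2q)}.$$
The string of this diagram at $1$ ends at the right-hand point
$$i=(\ex_\psi(t_1\cdots t_{k-1}),\,2t_0-1).$$
By Lemma \ref{switch}(1), it continues through $\omega\delta_k^{(K)}$ to $(j_k,i)'$.

In both cases we have a through string. The number $j_k$ of the bundle in which it ends tells whether $k=0$, and it determines $t_k$. If $k\ge1$, the index $i$ determines $t_0$ and $\psi(t_1\cdots t_{k-1})$. By (\ref{blocks}), the exit determines $\varphi(u)$.
\end{proof}
If $\varphi$ is surjective and $(\lambda,h)$ is a reader for it, then $h(u)$ determines $\varphi(u)$. Hence $M$ is a quotient of the submonoid $h(\Sigma^*)$ of $\mathfrak{EA}_n$. Adjoining an identity to a semigroup creates no new non-trivial subgroups, and all subgroups of $\mathfrak{A}_n$ are cyclic. Hence:
\begin{theorem}\label{divisors}
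For a finite semigroup $S$ the following are equivalent:
\begin{enumerate}
\item $S$ divides $\mathfrak{A}_n$ for some $n$;
\item $S$ divides $\mathfrak{EA}_n$ for some even $n$;
\item all subgroups of $S$ are cyclic.
\end{enumerate}
\end{theorem}
In particular, the monoid of orientation-preserving maps of $\Z_w$ divides an annular monoid. Thus, by Theorem \ref{depthtowidth}, programs of polynomial length over annular monoids, in the sense of \cite{bt}, compute all of $\ACC$. They compute nothing more, since by \cite{bt} this is so for every monoid with solvable subgroups.

\subsection{The pseudovariety generated by the annular monoids}
By Theorem \ref{divisors}, this pseudovariety is generated by the monoids with cyclic subgroups. It contains all aperiodic monoids and all abelian groups, and its members have only abelian subgroups. In view of \cite{aubrauer} one might expect it to contain every monoid with abelian subgroups. It does not.

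Let $G=\Z_2\times\Z_2$, and let $\chi:G\to\{0,1\}$ be the characteristic function of $\{(1,1)\}$. Extend the addition of $G$ to a multiplication on the $36$-element set $R=G\cup(G\times\{0,1\}\times G)$ by
\begin{gather*}
g\,(p,e,q)=(g+p,e,q),\qquad(p,e,q)\,g=(p,e,q+g),\\
(p,e,q)(p',e',q')=(p,\max\{e,e',\chi(q+p')\},q').
\end{gather*}
This is a Rees extension of the kind studied in \cite{diekertwalter}. Every $y\in R\setminus G$ satisfies $y^3=y^2$, so all subgroups of the monoid $R$ are abelian.

Define $\varphi:\{a,b,c\}^*\to R$ by $a\mapsto(1,0)$, $b\mapsto(0,1)$ and $c\mapsto(0,0,0)$. For a word containing $c$, the middle entry of its image is $1$ precisely if the word has a factor $cvc$ with $v\in\{a,b\}^*$ and $\varphi(v)=(1,1)$.
\begin{theorem}\label{notAb}
The monoid $R$ does not belong to the pseudovariety generated by the annular monoids.
\end{theorem}
\begin{proof}
Otherwise there is a morphism $h=(h_1,\dots,h_k)$ from $\{a,b,c\}^*$ to a direct product $C_1\times\dots\times C_k$ of annular monoids such that $h(u)$ determines $\varphi(u)$.

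Let $T$ be the image of $\{a,b\}^*$ under $(h,\varphi)$, and let $\Gamma$ be a maximal subgroup of the minimal ideal of $T$. The group $\Gamma$ projects onto $G$, while its projection to each $C_i$ is cyclic. Hence the kernel of $\Gamma\to C_i$ is not contained in the kernel of $\Gamma\to G$. Choose $v\in\{a,b\}^*$ representing an element of $\Gamma$ with $\varphi(v)=(1,1)$. Multiplying by suitable elements of these kernels, we obtain words $u_1,\dots,u_k\in\{a,b\}^*$ with
$$h_i(u_i)=h_i(v)\qquad\text{and}\qquad\varphi(u_i)\ne(1,1).$$

Let $X=\{u_1c,\dots,u_kc\}$, and choose $f\in X^*$ such that $h(f)$ is an idempotent in the minimal ideal of $h(X^*)$. Then $h_i(f)$ lies in the minimal ideal of $h_i(X^*)$, and $h_i(vc)=h_i(u_ic)\in h_i(X^*)$. Therefore $h_i(fvcf)$ belongs to a group with identity $h_i(f)$. For a suitable $N\ge1$ it follows that
$$h\bigl(c(fvcf)^N\bigr)=h(cf).$$
But the middle entry of $\varphi(c(fvcf)^N)$ is $1$ and that of $\varphi(cf)$ is $0$, a contradiction.
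\end{proof}
Theorem \ref{divisors} makes it easy to decide whether a given monoid divides a single annular monoid. The author does not know whether membership in the pseudovariety they generate is decidable.

\end{document}
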